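\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\numberwithin{algorithm}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Move}{\mathrm{Move}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}

\title{Monotone Submodular Maximization under Dependency and Multiple Knapsack Constraints\\ --- Exact Thresholds for Minor-Closed Classes ---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
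\maketitle

\begin{abstract}
We study monotone submodular maximization under a constant number of knapsack constraints when an element can be chosen only together with its prerequisites. The domain is the distributive lattice of ideals of a dependency graph. We assume neither DR-submodularity nor order-consistency of the costs.

We determine the best approximation ratio for every minor-closed class of dependency graphs. Let $\alpha_0=1$ and $\alpha_{h+1}=1-e^{-\alpha_h}$. If the class contains all forests with $h$ levels but not all forests with $h+1$ levels, then the threshold in the value oracle model is exactly $\alpha_h$. If it contains all forests, no constant ratio is possible.

For bounded treewidth we obtain the ratio $\Omega(1/\log n)$ in polynomial time, which is optimal up to a factor $O(\log\log n)$. The same method approximates the polymatroid Steiner tree problem within the classical bounds for the group Steiner tree problem.
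\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problem and Result}

Let $G=(P,E)$ be an acyclic digraph with $n$ vertices, called the \emph{dependency graph}. An arc $(p,q)$ means that $p$ requires $q$. A set $X\subseteq P$ is an \emph{ideal} if no arc leaves it. The ideals form a distributive lattice, and every finite distributive lattice arises in this way.

Let $f$ be a nonnegative function on the ideals, given by a value oracle. We assume that $f$ is monotone and \emph{submodular}, i.e., $f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)$. Let $c\colon P\to\R_+^d$ be arbitrary costs and $b\in\R_+^d$ a budget, where $d$ is a constant. Writing $c(X)=\sum_{p\in X}c(p)$, our problem is
\begin{align}\label{eq:problem}
\begin{array}{ll}
\text{maximize} & f(X)\\
\text{subject to} & X \text{ is an ideal of } G,\quad c(X)\le b.
\end{array}
\end{align}

Minors, connectivity, pathwidth and treewidth always refer to the underlying undirected graph. Let $T_{h,k}$ be the complete $k$-ary rooted tree with $h$ levels, so that $T_{1,k}$ is a single vertex. Let $F_{h,k}$ consist of $k$ disjoint copies of $T_{h,k}$, and let $F_{0,k}$ be the empty graph. The \emph{depth} of a minor-closed class $\cC$ is the supremum of the integers $h$ such that $F_{h,k}\in\cC$ for all $k$. Define
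\begin{align}
\alpha_0=1,\qquad \alpha_{h+1}=1-e^{-\alpha_h}.
\end{align}
Thus $\alpha_1\approx0.632$, $\alpha_2\approx0.469$, $\alpha_3\approx0.374$, and $\alpha_h=(2+o(1))/h$. Our main theorem says that the depth alone determines the approximability.

\begin{theorem}\label{thm:main}
Let $\cC$ be a minor-closed class of depth $h$, and let $\epsilon>0$. Consider problem~\eqref{eq:problem} for dependency graphs in $\cC$.
\begin{enumerate}
\item[(a)] If $h<\infty$, there is a deterministic polynomial-time $(\alpha_h-\epsilon)$-approximation algorithm.
\item[(b)] If $1\le h<\infty$, every randomized $(\alpha_h+\epsilon)$-approximation algorithm needs $\exp(\Omega(n^{1/h}))$ queries, even for $d=1$.
\item[(c)] If $h=\infty$, no randomized algorithm attains a constant ratio with polynomially many queries.
\end{enumerate}
\end{theorem}

For instance, disjoint unions of paths form a class of depth $1$. The graphs of pathwidth at most $t$ form a class of depth $t+1$, so their threshold is $\alpha_{t+1}$. The exponent of the running time in (a) depends on $\cC$, $d$ and $\epsilon$.

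Our second result concerns bounded treewidth, where the depth can be infinite.

\begin{theorem}\label{thm:tw}
On dependency graphs of bounded treewidth, problem~\eqref{eq:problem} has a deterministic polynomial-time algorithm with ratio $1/(48d(1+\log_2n))$. Conversely, for every fixed $\gamma$, a randomized algorithm making $2^{\log^\gamma n}$ queries has ratio $O(\log\log n/\log n)$, even on forests with $d=1$.
\end{theorem}

The algorithm has an application in network design. In the \emph{polymatroid Steiner tree problem}~\cite{CZ}, we are given a rooted undirected graph with nonnegative edge costs. We are also given an integer-valued monotone submodular function $f$ on its vertex set $V$, with $f(\emptyset)=0$ and $f(V)=\kappa\ge2$. The goal is a cheapest rooted subtree whose vertex set has value $\kappa$.

\begin{corollary}\label{cor:steiner}
The polymatroid Steiner tree problem has a deterministic polynomial-time $O(\log n\log\kappa)$-approximation algorithm on trees, and a randomized polynomial-time $O(\log^2n\log\kappa)$-approximation algorithm on general graphs.
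\end{corollary}

\begin{example}
Suppose that sensors are mounted on masts, and that each mast is wired to a base station. Only the sensors cover any area, while stations and masts are the expensive items. We want the largest covered area within limits on money and power. The dependency graph is a forest with three levels. Hence a ratio of $\alpha_3-\epsilon$ is achievable, and this is best possible for general submodular objectives on such forests.
\end{example}

\subsection{Background and Motivation}

Without dependencies, the problem is well understood. Kulik, Shachnai, and Tamir~\cite{KST} obtained the ratio $1-1/e-\epsilon$, and $1-1/e$ cannot be exceeded with polynomially many queries~\cite{NW}. Soma et al.~\cite{SKIK} obtained $1-1/e$ for one knapsack on the integer lattice, whose dependency graph is a union of directed paths.

For arbitrary dependency graphs, Gottschalk and Peis~\cite{GP} ruled out a constant ratio under a complexity assumption. Maehara, Nakashima, and Yamaguchi~\cite{MNY} recovered $1-1/e-\epsilon$ by extending the continuous greedy algorithm to distributive lattices. They make two assumptions. The objective is \emph{DR-submodular}, so a prerequisite is at least as valuable as anything that depends on it. The costs are \emph{order-consistent}, so a prerequisite is at most as expensive.

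Under these assumptions an element can always be traded for an available prerequisite at no loss. In many applications, including the example above, the situation is the opposite: a prerequisite is costly and is useful only for what it unlocks. This leads to the following question.

\begin{problem}
Which dependency structures allow submodular maximization with arbitrary objectives and costs, and what is the exact price of the dependencies?
\end{problem}

Theorem~\ref{thm:main} answers this question for all minor-closed classes. It complements~\cite{MNY}, which restricts $f$ and $c$ instead of $G$. For classes of infinite depth we do not determine the exact growth of the ratio. A factor $\log\log n$ remains for bounded treewidth, and we give no algorithm for classes of unbounded treewidth.

\subsection{Proof Outline}

The continuous greedy algorithm attains $1-e^{-\beta}$ if each of its small moves is chosen within a factor $\beta$ of the best one. We use a deterministic form of this principle, which follows the multiplicative weights algorithm of Azar and Gamzu~\cite{AG} (Section~\ref{sec:greedy}). To obtain $\alpha_h$, we need to show that choosing a move is an instance of depth $h-1$.

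This is the purpose of our decomposition theorem (Theorem~\ref{thm:decomp}). Suppose that $G$ has no $T_{h+1,k}$ minor. We layer $G$ by distance in its comparability graph and delete every $K$-th layer, as in Baker's method~\cite{Baker} and Thorup's layering of digraphs~\cite{Thorup}. We prove that in each remaining component, a constant number of \emph{directed} paths meets all $T_{h,k+1}$ minors. These paths may be long, but an ideal meets a directed path in a final segment. Hence its intersection with all of them can be enumerated in polynomial time, and what remains has smaller depth.

For the lower bound (Section~\ref{sec:hard}), we place a hard instance of the cardinality-constrained problem, in the style of~\cite{NW,Vondrak}, at every node of a tree. The node costs come from tangent lines of $1-e^{-x}$. This choice prevents an algorithm from gaining by moving budget between the levels.

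For bounded treewidth (Section~\ref{sec:tw}), we run a recursive greedy algorithm on a Lagrangian objective whose multiplier increases by one at each level. The recursion never guesses how the budget is divided, so it runs in polynomial time at logarithmic depth.

\subsection{Other Related Work}

The constant $\alpha_2$ has appeared as a guarantee for two-stage problems. See Badanidiyuru et al.~\cite{BPRSS} on adaptive seeding, and Cellinese et al.~\cite{CDMV}, who obtain about $\alpha_2/2$ for bins with opening costs.

Dependency trees are closely related to the group Steiner problem. Garg, Konjevod, and Ravi~\cite{GKR} approximated it on trees within $O(\log n\log\kappa)$ by linear programming. For general submodular functions, the best polynomial-time bounds we know are those of C\u{a}linescu and Zelikovsky~\cite{CZ}, based on the recursive greedy algorithm of Chekuri, Even, and Kortsarz~\cite{CEK}. They are $O(\log^{1+\epsilon}n\log\kappa)$ on trees and $O(\log^{2+\epsilon}n\log\kappa)$ on graphs. Corollary~\ref{cor:steiner} removes the factor $\log^\epsilon n$. Scaling the value against the cost, as we do, is familiar from unconstrained maximization of $f-c$~\cite{HFWK,NET}.

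In quasi-polynomial time, Chekuri and P\'al~\cite{CP} obtained a logarithmic factor for submodular orienteering. Ghuge and Nagarajan~\cite{GN} obtained the factor $O(\log n/\log\log n)$ for budgeted rooted subtrees. Halperin and Krauthgamer~\cite{HK} and Grandoni, Laekhanukit, and Li~\cite{GLL} proved conditional hardness for group Steiner trees by recursive composition. Our lower bound is also a recursive composition, but it is unconditional and gives the exact constant for each number of levels.

\section{Preliminaries}

\subsection{Submodular Function}

For $S\subseteq P$, let $\dn S$ be the set of vertices reachable from $S$, and let $\up S$ be the set of vertices that can reach $S$. Both contain $S$. A set of the form $\up S$ is a \emph{filter}, and its complement is an ideal. Two vertices are \emph{comparable} if one can reach the other. A single vertex counts as a directed path.

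The set function $S\mapsto f(\dn S)$ is monotone and submodular, because $\dn(S\cap S')\subseteq\dn S\cap\dn S'$. We may therefore assume that $f$ is a monotone submodular function on $2^P$. By subtracting a constant, we also assume $f(\emptyset)=0$. We write $f(S\mid X)=f(X\cup S)-f(X)$, and $\OPT$ denotes the optimal value.

\begin{lemma}\label{lem:weights}
For every $Y\subseteq P$ there are weights $\omega\ge0$, supported on $Y$, such that $\omega(Y)=f(Y)$ and $\omega(S)\le f(S)$ for all $S\subseteq Y$.
\end{lemma}
\begin{proof}
Order $Y$ arbitrarily, and give each element its marginal value with respect to the preceding ones.
\end{proof}

\subsection{Fixing}

An \emph{$N$-fixing} of $G$ is a partition $(I,O,U)$ of $P$, possibly with empty parts, such that $I=\dn R^+$ and $O=\up R^-$ for some sets $R^+,R^-$ of size at most $N$. There are at most $(n+1)^{2N}$ of them.

A fixing \emph{agrees} with an ideal $Z$ if $I\subseteq Z$ and $O\cap Z=\emptyset$. These ideals $Z$ are exactly the sets $I\cup X$ with $X$ an ideal of $G[U]$. If $c(I)\le b$, the \emph{residual instance} has graph $G[U]$, objective $f(\cdot\mid I)$, and budget $b-c(I)$. If the fixing agrees with a feasible $Z$, then $I$ together with a $\beta$-approximate residual solution has value at least $\beta f(Z)$.

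\begin{lemma}\label{lem:fix}
Let $Z$ be an ideal, and let $R$ be covered by $N$ directed paths. Then some $N$-fixing agrees with $Z$ and satisfies $U\cap R=\emptyset$.
\end{lemma}
\begin{proof}
On each path, the vertices of $Z$ form a final segment. Put the first vertex in $Z$ into $R^+$ and the last vertex outside $Z$ into $R^-$, whenever they exist.
\end{proof}

\subsection{Graph Minors}

Recall that in a tree decomposition, the bags meeting a connected vertex set form a subtree. In a path decomposition they form an interval. We use the following known facts.
\begin{itemize}
\item A graph with no minor isomorphic to a forest $F$ has a path decomposition whose bags have fewer than $|V(F)|$ vertices~\cite{BRST}.
\item Containment of a fixed graph as a minor can be tested in polynomial time~\cite{RS}.
\item A finite family of intervals without $k$ pairwise disjoint members can be pierced by $k-1$ points.
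\end{itemize}
The next lemma is also standard.

\begin{lemma}\label{lem:sep}
Given a tree decomposition of $G$, weights $\omega\ge0$, and $\eta>0$, there is a union $R$ of fewer than $1/\eta$ bags such that every component of $G-R$ has weight at most $\eta\,\omega(P)$.
\end{lemma}
\begin{proof}
Root the decomposition. Call a node heavy if the unmarked vertices in the bags of its subtree have weight more than $\eta\,\omega(P)$. While a heavy node exists, take a lowest one, add its bag to $R$, and mark all vertices in the bags of its subtree. There are fewer than $1/\eta$ rounds.

The vertices of a component of $G-R$ are either all marked in the same round or never marked. In the first case they lie in the subtree of one child of the chosen node, and this child was not heavy. In the second case the bound holds because the root is not heavy at the end.
\end{proof}

\section{Decomposition of Dependency Graphs}

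The goal of this section is the following theorem.

\begin{theorem}\label{thm:decomp}
For all integers $h,k\ge1$ and $K\ge2$, there is an integer $N$ with the following property. If $G$ has no $T_{h+1,k}$ minor, then one can compute in polynomial time filters $O_0,\dots,O_{K-1}$ such that:
\begin{enumerate}
\item[(i)] every vertex lies in at most three of the filters;
\item[(ii)] for every $s$ and every component $C$ of $G-O_s$, there are at most $N$ directed paths of $G$ whose removal from $G[C]$ leaves no $T_{h,k+1}$ minor.
\end{enumerate}
\end{theorem}

\paragraph{Overview of the proof}
Call a connected vertex set \emph{rich} if the subgraph it induces has a $T_{h,k+1}$ minor. Many disjoint rich sets cannot be attached to one connected set (Lemma~\ref{lem:star}). We grow a connected set $A$ by adding directed paths. Every vertex of the current window of layers is joined to $A$ by few directed paths. Hence all rich sets meet a few blocks of a path decomposition, where each block is spanned by one directed path (Lemma~\ref{lem:blocks}). Adding these paths to $A$ reduces the width of the remaining rich components. After a constant number of rounds, none is left.

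\begin{lemma}\label{lem:star}
Let $A,M_1,\dots,M_k$ be disjoint connected vertex sets. If each $M_i$ is rich and has a neighbor in $A$, then $G$ has a $T_{h+1,k}$ minor.
\end{lemma}
\begin{proof}
Since $M_i$ is connected, the branch sets of its $T_{h,k+1}$ minor can be chosen to cover $M_i$. Let $x\in M_i$ be adjacent to $A$. If $x$ is not in the branch set of the root, it belongs to one of the $k+1$ subtrees below the root. Merge that whole subtree into the root. In either case we obtain a $T_{h,k}$ minor whose root branch set contains $x$. Use $A$ as a new root above these $k$ minors.
\end{proof}

\begin{lemma}\label{lem:blocks}
Consider a path decomposition of a digraph with no empty bag. Its sequence of bags can be cut into consecutive blocks so that:
\begin{enumerate}
\item[(1)] for each block, some directed path meets all its bags;
\item[(2)] each directed path meets at most two blocks, and these are consecutive.
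\end{enumerate}
\end{lemma}
\begin{proof}
Build the blocks from left to right, making each as long as (1) permits. A directed path that meets both a block and an earlier block meets the first bag of the later one. By maximality, it meets no bag after that block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
We treat each component of $G$ separately, so assume that $G$ is connected. Fix a vertex $o$. Let the \emph{level} $\ell(v)$ be the distance from $o$ to $v$ in the graph that joins all comparable pairs. Put
\[
O_s=\up\{v:\ell(v)\equiv s \pmod K\}.
\]
The levels of comparable vertices differ by at most one, which gives (i).

Let $C$ be a component of $G-O_s$. Its levels form an interval that avoids one residue modulo $K$. Hence there is $i\ge0$ such that $C\subseteq W\cup\{o\}$, where
\[
W=\{v:i<\ell(v)<i+K\}.
\]
Let $A_0=\{v:\ell(v)\le i\}$.

Every $v\ne o$ is comparable to some $v'$ with $\ell(v')=\ell(v)-1$. All vertices on a directed path between $v$ and $v'$ are comparable to $v'$, so their levels are at most $\ell(v)$. By iterating this, we see that $A_0$ is connected. We also see that every $v\in W$ has a walk to $A_0$ inside $A_0\cup W$ made of fewer than $K$ directed paths, each traversed forward or backward. Call this walk the \emph{tether} of $v$.

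Fix a path decomposition of $G$ with bags of size at most $w=|V(T_{h+1,k})|$. We construct connected sets $A_0\subseteq A_1\subseteq\dots\subseteq A_w\subseteq A_0\cup W$ with the following two properties.
\begin{itemize}
\item $A_{j+1}\setminus A_j$ is covered by at most $N_1=k(2K+1)(2w+1)K$ directed paths.
\item The union $E_j$ of the rich components of $G[W\setminus A_j]$ has at most $w-j$ vertices in each bag.
\end{itemize}
Then $E_w=\emptyset$, and (ii) follows with $N=1+wN_1$, where the extra path is $o$.

The second property is trivial for $j=0$. Suppose that $A_j$ is given and $j<w$. If $E_j=\emptyset$, put $A_{j+1}=A_j$. Otherwise, restrict the bags to $E_j$, discard the empty ones, and apply Lemma~\ref{lem:blocks} to $G[E_j]$. Number the blocks consecutively. For a connected set $M\subseteq E_j$, let $J(M)$ be the interval of blocks that it meets.

Let $M\subseteq E_j$ be rich. Follow the tether of one of its vertices, stop just before the first vertex of $A_j$, and add this walk to $M$. The resulting set $M^+$ is rich and has a neighbor in $A_j$. It lies in the same component of $G[W\setminus A_j]$ as $M$, so $M^+\subseteq E_j$. By Lemma~\ref{lem:blocks}(2), each directed piece of the walk extends the interval of blocks by at most one. Therefore
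\[
J(M^+)\subseteq J(M)+[-K,K].
\]
If $k$ of the integer intervals $J(M)+[-K,K]$ were pairwise disjoint, the corresponding sets $M^+$ would be disjoint. Lemma~\ref{lem:star} would then give a $T_{h+1,k}$ minor. So $k-1$ integers pierce all these intervals. It follows that there is a set $\Sigma$ of at most $k(2K+1)$ blocks such that every rich $M\subseteq E_j$ meets a block of $\Sigma$.

We obtain $A_{j+1}$ from $A_j$ by adding the following for each block of $\Sigma$:
\begin{itemize}
\item the directed path of Lemma~\ref{lem:blocks}(1), with the tether of one of its vertices;
\item all vertices of the first and the last bag of the block, with their tethers.
\end{itemize}
This uses at most $N_1$ directed paths, and $A_{j+1}$ is connected.

Let $M$ be a rich component of $G[W\setminus A_{j+1}]$. Then $M\subseteq E_j$, so $M$ meets a block of $\Sigma$. It avoids the first and the last bag of this block, so all bags meeting $M$ belong to this block. Each of these bags contains a vertex of the added directed path, and this vertex lies in $E_j\setminus E_{j+1}$. Thus every bag meeting $E_{j+1}$ has lost a vertex, which completes the induction.
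\end{proof}

Only the filters have to be computed. The algorithm will find the effect of the $N$ paths by enumerating all $N$-fixings.

\section{Greedy Algorithm with Approximate Moves}\label{sec:greedy}

Let $0<\epsilon\le1/4$, $\delta=\epsilon^2/d$, and $\mathcal{Q}=\{\delta/n,2\delta/n,\dots,\delta\}^d$. We write $q\circ b$ for the coordinatewise product. Suppose that we have a procedure $\Move(X,r)$ which, given an ideal $X$ and $r\in\R_+^d$, returns an ideal of cost at most $r$.

\paragraph{Overview of the algorithm}
Algorithm~\ref{alg:greedy} maintains the fraction $x_\lambda$ of each budget that has been charged, and a price $y_\lambda$ for each budget. It repeatedly takes the small move with the best gain per price. A move is charged its full allowance even if it overlaps the current solution.

\begin{algorithm}[ht]
\caption{Greedy algorithm with approximate moves}\label{alg:greedy}
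\begin{algorithmic}[1]
\State $X\gets\emptyset$, $x\gets(0,\dots,0)$, $y\gets(1,\dots,1)$.
\While{$\max_\lambda x_\lambda\le1-\delta$}
\State Choose $q\in\mathcal{Q}$ maximizing $f(\Move(X,q\circ b)\mid X)/\langle y,q\rangle$.
\State $X\gets X\cup\Move(X,q\circ b)$ and $x\gets x+q$.
\State $y_\lambda\gets y_\lambda(1+\epsilon q_\lambda/\delta)$ for $\lambda=1,\dots,d$.
\EndWhile
\State \Return $X$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:greedy}
Algorithm~\ref{alg:greedy} makes polynomially many calls to $\Move$ and returns a feasible ideal $X$. Let $\beta\in[0,1]$, and let $Z_1,\dots,Z_m$ $(m\le n)$ be ideals with $c(Z_i)\le\delta b$ and $\sum_ic(Z_i)\le b$. Suppose that
\begin{align}\label{eq:move}
f(\Move(Y,r)\mid Y)\ge\beta f(Z_i\mid Y)\quad\text{for all ideals $Y$, all $i$, and all } r\ge c(Z_i).
\end{align}
Then $f(X)\ge(1-e^{-\beta}-3\epsilon)\,f(Z_1\cup\dots\cup Z_m)$.
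\end{lemma}
\begin{proof}
There are at most $n/\delta$ iterations. A union of ideals is an ideal, and $c(X)\le x\circ b\le b$ throughout.

Let $V=f(\bigcup_iZ_i)$, and let $q_i$ be the least vector in $\mathcal{Q}$ with $q_i\circ b\ge c(Z_i)$. Every coordinate of $\sum_iq_i$ is at most $1+\delta\le1+\epsilon$. In a given iteration, put $\tau(q)=\langle y,q\rangle/\|y\|_1$, and let $\mu$ be the largest ratio of gain to $\tau(q)$. By submodularity, monotonicity and \eqref{eq:move},
\[
\beta\,(V-f(X))\le\beta\sum_if(Z_i\mid X)\le\mu\sum_i\tau(q_i)\le(1+\epsilon)\mu .
\]
So the iteration multiplies $\max\{V-f(X),0\}$ by at most $\exp(-\beta\tau(q)/(1+\epsilon))$, where $q$ is the chosen vector. Let $\Theta$ be the sum of the values $\tau(q)$ over all iterations. At the end, $V-f(X)\le Ve^{-\beta\Theta/(1+\epsilon)}$.

Each iteration multiplies $\|y\|_1$ by $1+\epsilon\tau(q)/\delta$. Also $y_\lambda\ge(1+\epsilon)^{x_\lambda/\delta}$, since $1+\epsilon t\ge(1+\epsilon)^t$ for $t\in[0,1]$. At termination we therefore have $(1+\epsilon)^{(1-\delta)/\delta}\le d\,e^{\epsilon\Theta/\delta}$. Using $\ln d\le d-1$, we get
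\[
\Theta\ge(1-\delta)\Bigl(1-\frac\epsilon2\Bigr)-\frac{\epsilon(d-1)}{d}\ge1-\frac{3\epsilon}2 .
\]
Hence $\Theta/(1+\epsilon)\ge1-3\epsilon$. The claim follows from $e^{-\beta(1-3\epsilon)}\le e^{-\beta}+3\epsilon$.
\end{proof}

\section{Approximation Algorithm for Minor-Closed Classes}

\subsection{Partial Enumeration}

Lemma~\ref{lem:greedy} compares the output with a union of cheap pieces. We obtain such pieces by guessing how an optimal solution meets a small separator. This plays the role of partial enumeration in~\cite{KST,MNY}.

\begin{lemma}\label{lem:enum}
Suppose that $G$ has a tree decomposition with bags of size at most $w$. Let $\epsilon,\delta\in(0,1)$ and $N_0=\lceil wd/(\epsilon\delta)\rceil$. Then there are an $N_0$-fixing $(I,O,U)$ and an ideal $Z'$ of $G[U]$ such that, with $b'=b-c(I)$:
\begin{enumerate}
\item[(1)] $c(Z')\le b'$, and $c(Z'\cap C)\le\delta b'$ for every component $C$ of $G[U]$;
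\item[(2)] $f(I\cup Z')\ge(1-\epsilon)\OPT$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be optimal, and take the weights $\omega$ of Lemma~\ref{lem:weights} for $Z$. Apply Lemma~\ref{lem:sep} with $\eta=\epsilon\delta/d$ to obtain a set $R$ of size at most $N_0$. Take a fixing that agrees with $Z$ and has $U\cap R=\emptyset$. Every component of $G[U]$ has weight at most $\eta\,\OPT$, and $c(Z\cap U)\le b'$.

For each $\lambda$, at most $1/\delta$ components $C$ satisfy $c_\lambda(Z\cap C)>\delta b'_\lambda$. Let $Z'$ be $Z\cap U$ with all such components removed. The removed weight is at most $(d/\delta)\eta\,\OPT=\epsilon\,\OPT$. Hence $f(I\cup Z')\ge\omega(I\cup Z')\ge(1-\epsilon)\OPT$.
\end{proof}

\subsection{Recursion on the Depth}

\paragraph{Overview of the algorithm}
We define an algorithm $\cA_{h,k}$ for graphs with no $T_{h+1,k}$ minor. For $h=0$ the graph is empty, and $\cA_{0,k}$ returns $\emptyset$. For $h\ge1$, it tries all fixings from Lemma~\ref{lem:enum} and runs the greedy algorithm on each residual instance. A move selects one component given by Theorem~\ref{thm:decomp}, fixes a few directed paths, and calls $\cA_{h-1,k+1}$ on the rest.

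Fix $0<\epsilon\le1/4$. Let $\delta=\epsilon^2/d$, $K=\lceil3/\epsilon\rceil$ and $w=|V(T_{h+1,k})|$. Let $N_0$ and $N$ be the constants of Lemma~\ref{lem:enum} and Theorem~\ref{thm:decomp}.

\begin{algorithm}[ht]
\caption{Algorithm $\cA_{h,k}$ for $h\ge1$}\label{alg:main}
\begin{algorithmic}[1]
\For{each $N_0$-fixing $(I,O,U)$ of $G$ with $c(I)\le b$}
\State Let $(G',f',b')$ be the residual instance.
\State Compute the filters $O_0,\dots,O_{K-1}$ of Theorem~\ref{thm:decomp} for $G'$.
\State Call every component of every $G'-O_s$ a \emph{cell}.
\State Run Algorithm~\ref{alg:greedy} on $(G',f',b')$ with the procedure below, obtaining $X$.
\EndFor
\State \Return the best of the sets $I\cup X$.
\Statex
\Procedure{Move}{$X,r$}
\For{each cell $C$ and each $N$-fixing $(I',O',U')$ of $G'$ with $c(I')\le r$}
\If{$G'[C\cap U']$ has no $T_{h,k+1}$ minor}
\State Run $\cA_{h-1,k+1}$ on $G'[C\cap U']$ with $f'(\cdot\mid X\cup I')$ and budget $r-c(I')$.
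\State Record the union of $I'$ and its output as a candidate.
\EndIf
\EndFor
\State \Return a candidate $S$ maximizing $f'(S\mid X)$, or $\emptyset$ if there is none.
\EndProcedure
\end{algorithmic}
\end{algorithm}

If $U=\emptyset$, we simply take $X=\emptyset$.

\begin{theorem}\label{thm:rec}
Suppose that $\beta_h:=\alpha_h-5h\epsilon\ge0$. Then $\cA_{h,k}$ is a polynomial-time $\beta_h$-approximation algorithm on graphs with no $T_{h+1,k}$ minor.
\end{theorem}
\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. Let $h\ge1$, and note that $\beta_{h-1}\ge0$.

The algorithm makes polynomially many recursive calls, and the recursion has depth $h$. Hence it runs in polynomial time. Each cell $C$ is an ideal of $G'$, so $C\cap U'$ is an ideal of $G'[U']$. Thus each candidate is an ideal of $G'$ of cost at most $r$, and the output is feasible.

Consider the fixing $(I,O,U)$ and the ideal $Z'$ of Lemma~\ref{lem:enum}. Take the weights $\omega$ of Lemma~\ref{lem:weights} for $I\cup Z'$. By Theorem~\ref{thm:decomp}(i), some $s$ satisfies $\omega(O_s)\le(3/K)f(I\cup Z')$. The ideal $Z''=Z'\setminus O_s$ of $G'$ then satisfies
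\[
f(I\cup Z'')\ge(1-\epsilon)f(I\cup Z')\ge(1-2\epsilon)\OPT .
\]
Let $Z_1,\dots,Z_m$ be the nonempty intersections of $Z''$ with the components of $G'-O_s$. They are ideals of $G'$, and $\sum_ic(Z_i)\le b'$. Each lies in one component of $G'$, so $c(Z_i)\le\delta b'$.

We verify \eqref{eq:move}. Let $C$ be the component of $G'-O_s$ containing $Z_i$, and let $r\ge c(Z_i)$. By Theorem~\ref{thm:decomp}(ii) and Lemma~\ref{lem:fix}, some $N$-fixing $(I',O',U')$ agrees with $Z_i$ and leaves no $T_{h,k+1}$ minor in $G'[C\cap U']$. The set $Z_i\setminus I'$ is feasible for the corresponding recursive call. By induction,
\[
f'(\Move(Y,r)\mid Y)\ge f'(I'\mid Y)+\beta_{h-1}f'(Z_i\setminus I'\mid Y\cup I')\ge\beta_{h-1}f'(Z_i\mid Y).
\]
By Lemma~\ref{lem:greedy}, the output has value at least
\[
(1-e^{-\beta_{h-1}}-3\epsilon)\,f(I\cup Z'')\ge(1-e^{-\beta_{h-1}}-5\epsilon)\,\OPT .
\]
Since $1-e^{-x}$ is $1$-Lipschitz on $\R_+$, this is at least $\beta_h\OPT$.
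\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
There is $k$ with $F_{h+1,k}\notin\cC$. Hence every $G\in\cC$ has no $F_{h+1,k}$ minor, and has a path decomposition with bags of size at most $w'=|V(F_{h+1,k})|$.

Each connected set that has a $T_{h+1,k}$ minor meets an interval of bags, and no $k$ of these intervals are pairwise disjoint. So $k-1$ bags meet all such sets. By Lemma~\ref{lem:fix}, some $kw'$-fixing agrees with an optimal solution and leaves a graph with no $T_{h+1,k}$ minor.

We try all $kw'$-fixings with $c(I)\le b$ that leave no such minor, and run $\cA_{h,k}$ on their residual instances. Theorem~\ref{thm:rec} with a sufficiently small $\epsilon$ completes the proof.
\end{proof}

\section{Hardness}\label{sec:hard}

This section proves Theorem~\ref{thm:main}(b), (c) and the second half of Theorem~\ref{thm:tw}. All three follow from one construction.

\begin{theorem}\label{thm:hard}
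Let $h\ge1$, $k\ge2$, $0<\epsilon\le1/2$, and $D=\lceil2k\ln(1/\epsilon)/\epsilon\rceil$. Direct the edges of $F_{h,D}$ from children to parents. There are a knapsack constraint and a random monotone submodular function on this graph such that $\OPT\ge1-h\epsilon$ always holds, while any algorithm making at most $m$ queries obtains expected value at most
\begin{align}\label{eq:hard}
\alpha_h+\frac2k+(m+1)\,n\,e^{-k\epsilon^2/2}.
\end{align}
\end{theorem}

\paragraph{Overview of the proof}
Every internal node hides $k$ of its $D$ children. The hidden children complement each other, whereas typical children overlap as independent random sets do. With high probability, the queries see only a symmetric function $g$. The costs are chosen so that, for $g$, a subtree of height $j$ yields at most $\alpha_j$ per normalized unit of cost, whatever its size.

\subsection{Objective Function}

Add an auxiliary root $o$, which is not an element, to obtain $T_{h+1,D}$. The leaves have height $0$ and $o$ has height $h$. For each internal node $v$, choose independently a uniformly random set $H_v$ of $k$ children. Define, for $s\in[0,1]$ and $t\ge0$,
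\[
\rho(s)=\begin{cases}e^{-s}&(s\le\epsilon),\\ e^{-\epsilon}(1+\epsilon-s)&(s\ge\epsilon),\end{cases}
\qquad \phi(s,t)=1-\rho(s)e^{-t}.
\]
The function $\rho$ is positive, decreasing, convex and differentiable. Hence both partial derivatives of $\phi$ are nonnegative and nonincreasing in both variables. Moreover,
\begin{align}\label{eq:phi}
\phi(s,t)\ge1-e^{-s-t}\ \text{ with equality if } s\le\epsilon,\qquad \phi(s,0)\ge s-\epsilon .
\end{align}
For a leaf $v$, let $f_v(X)=g_v(X)$ be $1$ if $v\in X$ and $0$ otherwise. For an internal node $v$, with $u$ ranging over its children, let
\begin{align*}
f_v&=\min\Bigl\{1-\epsilon,\ \phi\Bigl(\frac1k\sum_{u\in H_v}f_u,\ \frac1k\sum_{u\notin H_v}f_u\Bigr)\Bigr\},\\
g_v&=\min\Bigl\{1-\epsilon,\ 1-\exp\Bigl(-\frac1k\sum_{u}g_u\Bigr)\Bigr\}.
\end{align*}
Put $f=f_o$ and $g=g_o$. The function $g$ does not depend on the hidden sets.

Both functions are monotone and submodular, by induction on the height. Indeed, as $X$ grows, the arguments of $\phi$ increase, and their increments caused by a fixed new element decrease. So the increment of $\phi$ decreases. The same holds for $1-e^{-x}$ and for truncation.

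Let $Z$ be the ideal of all elements reached from $o$ through hidden children. By \eqref{eq:phi} and induction, $f_v(Z)\ge1-j\epsilon$ for each $v\in Z\cup\{o\}$ of height $j$. Thus $f(Z)\ge1-h\epsilon$.

\begin{lemma}\label{lem:hide}
For each fixed set $X$, we have $\Pr[f(X)\ne g(X)]\le n\,e^{-k\epsilon^2/2}$.
\end{lemma}
\begin{proof}
For an internal node $v$, put $\sigma_v=\frac1k\sum_ug_u(X)$ and $s_v=\frac1k\sum_{u\in H_v}g_u(X)$. The number $\sigma_v$ is deterministic. Call $v$ bad if $\sigma_v<\ln(1/\epsilon)$ and $s_v>\epsilon$.

If $\sigma_v<\ln(1/\epsilon)$, then $\mathbb{E}[s_v]=k\sigma_v/D\le\epsilon/2$. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, $v$ is bad with probability at most $e^{-k\epsilon^2/2}$. There are at most $n$ internal nodes.

If no node is bad, then $f_v(X)=g_v(X)$ for all $v$, by induction and \eqref{eq:phi}. Indeed, if $\sigma_v\ge\ln(1/\epsilon)$, both values equal $1-\epsilon$. Otherwise $s_v\le\epsilon$, and the two formulas coincide.
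\end{proof}

\subsection{Costs}

For $j\ge1$, let $a=\alpha_{j-1}$ and $\gamma_j=(e^a-1)/a-1\in(0,1)$. The tangent line of the concave function $1-e^{-ax}$ at $x=1$ gives
\begin{align}\label{eq:tangent}
1-e^{-\alpha_{j-1}x}\le\alpha_j\,\frac{x+\gamma_j}{1+\gamma_j}\qquad(x\ge0).
\end{align}
Put $B_0=1$ and $B_j=(1+\gamma_j)kB_{j-1}$. A leaf costs $c_0=1$, and an element of height $j\ge1$ costs $c_j=\lceil\gamma_jkB_{j-1}\rceil$.

The budget is $b=c(Z)=\sum_{j=0}^{h-1}k^{h-j}c_j$, which does not depend on the hidden sets. Without the ceilings it would equal $kB_{h-1}$. The ceilings add at most $2k^{h-1}\le2B_{h-1}$, so $b\le(k+2)B_{h-1}$.

\begin{lemma}\label{lem:null}
Every feasible ideal $X$ satisfies $g(X)\le\alpha_h+2/k$.
\end{lemma}
\begin{proof}
Let $X_v$ be the part of $X$ in the subtree of $v$. We show that $g_v(X)\le\alpha_jc(X_v)/B_j$ for every element $v$ of height $j$. This is clear for leaves. It is also clear if $v\notin X$, since then $X_v=\emptyset$.

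Otherwise, put $x=c(X_v\setminus\{v\})/(kB_{j-1})$. By induction and \eqref{eq:tangent},
\[
g_v(X)\le1-e^{-\alpha_{j-1}x}\le\alpha_j\,\frac{x+\gamma_j}{1+\gamma_j}\le\alpha_j\,\frac{c(X_v)}{B_j}.
\]
At the auxiliary root we obtain $g(X)\le1-\exp(-\alpha_{h-1}(1+2/k))\le\alpha_h+2/k$.
\end{proof}

\subsection{Query Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The ideal $Z$ is feasible, so $\OPT\ge1-h\epsilon$. Fix the random bits of the algorithm and run it on $g$. This determines at most $m$ queries and one feasible output. By Lemma~\ref{lem:hide}, $f$ and $g$ agree on all these sets, except with probability at most $(m+1)ne^{-k\epsilon^2/2}$. When they agree, the run on $f$ is identical, and its value is bounded by Lemma~\ref{lem:null}. Otherwise its value is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b), (c)]
For (b), all the forests $F_{h,D}$ belong to $\cC$. Fix the parameter $\epsilon$ of Theorem~\ref{thm:hard} sufficiently small, and let $k\to\infty$. Then $n=\Theta(k^h)$. To exceed the ratio $\alpha_h$ by a given constant, the last term of \eqref{eq:hard} must be $\Omega(1)$. This forces $m=\exp(\Omega(n^{1/h}))$.

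For (c), the same argument applies to every $h$. The inequality $1/(1-e^{-x})\ge1/x+1/2$ gives $\alpha_h\le2/(h+2)$, which tends to zero.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tw}]
We may assume that $\gamma$ is a positive integer. Take $\epsilon=1/(2h)$ and $k=h^{2\gamma+4}$, and let $h\to\infty$. Then $\OPT\ge1/2$ and $\log n=\Theta(h\log h)$. For large $h$ we have $m\le2^{h^{2\gamma}}$, whereas $k\epsilon^2/2=h^{2\gamma+2}/8$. Hence \eqref{eq:hard} is $O(1/h)=O(\log\log n/\log n)$.
\end{proof}

\begin{remark}
Replace each element of cost $c_j$ by a directed path of $c_j$ elements of unit cost. The graph remains a forest of pathwidth at most $h-1$, and it has at most $hD^h$ vertices. So the lower bounds for bounded pathwidth and for forests already hold under a cardinality constraint, which is order-consistent.
\end{remark}

\section{Bounded Treewidth}\label{sec:tw}

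In this section, $G$ has a tree decomposition with bags of size at most a constant $w$. We put $L=\lfloor\log_2n\rfloor+1$. We use Lemma~\ref{lem:sep} with $\eta=1/2$ on induced subgraphs. It provides a separator of at most $w$ vertices, which can be found by exhaustive search.

\subsection{Lagrangian Recursive Greedy}

\begin{theorem}\label{thm:lag}
Let $g$ be a monotone submodular function with $g(\emptyset)=0$, and let $c\colon P\to\R_+$. In polynomial time one can find an ideal $S$ such that
\[
L\,g(S)-c(S)\ge g(Z)-c(Z)\quad\text{for all ideals } Z.
\]
\end{theorem}

\paragraph{Overview of the algorithm}
Algorithm~\ref{alg:lag} tries all decisions on a separator and then treats the remaining components one after another. The sets chosen earlier may overlap the optimum, but the total overlap is at most the value of the output. Raising the multiplier by one pays for this.

\begin{algorithm}[ht]
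\caption{$\mathrm{Solve}(W,X,j)$, where $|W|<2^j$}\label{alg:lag}
\begin{algorithmic}[1]
\State If $W=\emptyset$, return $\emptyset$.
\State Find $R$ with $|R|\le w$ such that each component of $G[W]-R$ has size at most $|W|/2$.
\For{each partition $(R^+,R^-)$ of $R$ that generates a fixing $(I,O,U)$ of $G[W]$}
\State Let $U_1,\dots,U_m$ be the components of $G[U]$, and put $S_0=I$.
\State $S_i\gets S_{i-1}\cup\mathrm{Solve}(U_i,X\cup S_{i-1},j-1)$ for $i=1,\dots,m$.
\State Record $S_m$ as a candidate.
\EndFor
\State \Return a candidate $S$ maximizing $j\,g(S\mid X)-c(S)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:lag}]
We show by induction on $j$ that $\mathrm{Solve}(W,X,j)$ returns an ideal $S$ of $G[W]$ with
\[
j\,g(S\mid X)-c(S)\ge g(Z\mid X)-c(Z)
\]
for all ideals $Z$ of $G[W]$. This is trivial if $W=\emptyset$.

Otherwise, take $R^+=R\cap Z$, so that the fixing agrees with $Z$. Let $S=S_m$ be the corresponding candidate. Summing the induction hypothesis for the ideals $Z\cap U_i$ gives
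\begin{align*}
(j-1)\,g(S\mid X\cup I)-c(S\setminus I)
&\ge\sum_ig(Z\cap U_i\mid X\cup S_{i-1})-c(Z\setminus I)\\
&\ge g(Z\mid X\cup S)-c(Z\setminus I)\\
&\ge g(Z\mid X)-g(S\mid X)-c(Z\setminus I).
\end{align*}
Since $I\subseteq S$, we have $g(S\mid X\cup I)\le g(S\mid X)$. Subtracting $c(I)$ from both sides proves the inequality for this candidate, and hence for the best one.

We return $\mathrm{Solve}(P,\emptyset,L)$. At recursion depth $i$, the sets $W$ have total size at most $2^{wi}n$. Since $i\le L$, the running time is $n^{O(w)}$.
\end{proof}

\subsection{Multiple Knapsack Constraints}

The ideal of Theorem~\ref{thm:lag} may exceed the budget, so we cut it into affordable parts.

\begin{lemma}\label{lem:split}
Let $c\colon P\to\R_+$ satisfy $c(\dn\{p\})\le1/(6w)$ for all $p$. Then any ideal $S$ can be written, in polynomial time, as a union of at most $\max\{1,6c(S)\}$ ideals of cost at most $1$.
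\end{lemma}
\begin{proof}
Start with the family $\{S\}$. Suppose that a member $Y$ has cost more than $1$. Take $R\subseteq Y$ with $|R|\le w$ such that each component of $G[Y]-R$ has cost at most $c(Y)/2$. Group these components into two sets $Y_1,Y_2$, each of cost at most $2c(Y)/3$. Replace $Y$ by the ideals $Y_1\cup\dn R$ and $Y_2\cup\dn R$.

Each new ideal has cost at least $c(Y)/3>1/3$. The total cost of the family increases by $c(\dn R)\le1/6$. Hence whenever the family has $m\ge2$ members, $m/3\le c(S)+m/6$. Thus $m\le6c(S)\le n$ throughout, and the process terminates.
\end{proof}

\begin{proof}[Proof of the algorithmic part of Theorem~\ref{thm:tw}]
We apply Lemma~\ref{lem:enum} with $\epsilon=1/2$ and $\delta=1/(6wd)$. The algorithm tries all $N_0$-fixings with $c(I)\le b$ and returns the best feasible solution it finds. Consider the fixing and the ideal $Z'$ of that lemma, with residual instance $(G',f',b')$. If $f'(Z')=0$, then $I$ itself suffices, so assume $f'(Z')>0$.

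Delete from $G'$ all elements $p$ for which $c(\dn\{p\})\le\delta b'$ fails, where $\dn$ is taken in $G'$. They form a filter disjoint from $Z'$. On the remaining elements, define
\[
\bar c(p)=\sum_{\lambda:\,b'_\lambda>0}c_\lambda(p)/b'_\lambda .
\]
Then $\bar c(Z')\le d$ and $\bar c(\dn\{p\})\le1/(6w)$. Moreover, every ideal with $\bar c\le1$ is feasible for the residual instance.

We try all positive numbers $\nu=2^if'(\{p\})$ with $0\le i\le\log_2n$. By subadditivity, one of them satisfies $f'(Z')/2\le\nu\le f'(Z')$. Apply Theorem~\ref{thm:lag} to $g=2df'/\nu$ and $\bar c$. Since $g(Z')\ge2d$, we obtain an ideal $S$ with $L\,g(S)\ge d+\bar c(S)$.

By Lemma~\ref{lem:split} and subadditivity, one of the feasible ideals $S'$ covering $S$ satisfies
\[
g(S')\ge\frac{d+\bar c(S)}{L\max\{1,6\bar c(S)\}}\ge\frac1{6L}.
\]
Hence $f'(S')\ge f'(Z')/(24dL)$, and so $f(I\cup S')\ge\OPT/(48dL)$.
\end{proof}

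\subsection{Polymatroid Steiner Tree}

\begin{proof}[Proof of Corollary~\ref{cor:steiner}]
On a tree, let each vertex require its parent and carry the cost of the edge to its parent. The root has cost zero. The rooted subtrees are the nonempty ideals. Let $Z$ be an optimal solution. The case $c(Z)=0$ is trivial. Otherwise, by trying the numbers $2^ic(p)$ with $0\le i\le\lceil\log_2n\rceil$, we may assume that we know $\Gamma$ with $c(Z)\le\Gamma\le2c(Z)$.

Start with $X=\emptyset$. While $\Delta=\kappa-f(X)$ is positive, apply Theorem~\ref{thm:lag} to $g=2\Gamma f(\cdot\mid X)/\Delta$, and add the resulting ideal $S$ to $X$. Since $g(Z)=2\Gamma$, we have
\[
\Gamma+c(S)\le2\Gamma L\,\frac{f(S\mid X)}{\Delta}.
\]
As $f$ is integer-valued, the ratios $f(S\mid X)/\Delta$ sum to at most $1+\ln\kappa$ over all iterations. So there are at most $2L(1+\ln\kappa)$ iterations, and the total cost is at most $4L(1+\ln\kappa)\,c(Z)$. A guess of $\Gamma$ is abandoned if it needs more iterations.

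For general graphs we use the standard reduction to trees~\cite{GKR,CZ}. Embed the shortest-path metric into a random dominating tree with expected stretch $O(\log n)$~\cite{FRT}, solve the problem there, and map the solution back. This loses a further factor $O(\log n)$ in expectation.
\end{proof}

\end{document}
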